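\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,xspace}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\par\noindent\textit{Proof of Claim \theclaim:}}{\hfill$\lrcorner$\par\medskip}

\newcommand{\col}[1]{\textsc{#1-Coloring}\xspace}
\newcommand{\lcol}[1]{\textsc{List #1-Coloring}\xspace}
\newcommand{\FPT}{\textsf{FPT}\xspace}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\lca}{\operatorname{lca}}
\renewcommand{\phi}{\varphi}

\title{The optimal exponent of $k$-\textsc{Coloring}\\ in $(P_4+sP_1)$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
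\maketitle

\begin{abstract}
Rzążewski [arXiv:2608.17835] proved that, unless $\textsf{FPT}=\textsf{W[1]}$, \textsc{(List) $k$-Coloring} in $H$-free graphs is fixed-parameter tractable in $k$ exactly when $H$ is an induced subgraph of $P_4+sP_1$ for some $s$. His algorithm runs in time $2^{\Oh(k^5)}\cdot n^{\Oh(1)}$. We show that the correct power of $k$ is two:
\begin{enumerate}
\item For every fixed $s$, in $(P_4+sP_1)$-free graphs, \textsc{$k$-Coloring} can be solved in time $2^{\Oh(k^2)}\cdot n^{\Oh(1)}$ and \textsc{List $k$-Coloring} in time $2^{\Oh(k^2\log k)}\cdot n^{\Oh(1)}$. The degree of the polynomial is independent of $s$.
\item Under the Satisfiability Hypothesis, time $2^{\Oh(k^{2-\varepsilon})}\cdot n^{\Oh(1)}$ is impossible for every $\varepsilon>0$, already for $s=1$ and without lists.
\end{enumerate}
We also solve \textsc{List $k$-Coloring} in $(P_3+sP_1)$-free graphs in time $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$. Under the same hypothesis, we obtain the optimal power of $k$ for both problems in every fixed-parameter tractable case. It is always $0$, $1$, or $2$.
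\end{abstract}

\tableofcontents
\newpage

\section{Introduction}
In \col{$k$} we ask whether a graph has a proper coloring with colors from $[k]=\{1,\ldots,k\}$. In \lcol{$k$}, each vertex $v$ must in addition take its color from a given list $L(v)\subseteq[k]$. A long line of work classifies these problems in \emph{$H$-free} graphs, that is, graphs with no induced copy of $H$. Below, $P_t$ is the $t$-vertex path, $+$ stands for disjoint union, and $sP_1$ is the edgeless graph on $s$ vertices.

When $k$ is part of the input, Král', Kratochvíl, Tuza, and Woeginger~\cite{KKTW} showed that \col{$k$} in $H$-free graphs is polynomial-time solvable if $H$ is an induced subgraph of $P_4$ or of $P_3+P_1$, and \textsf{NP}-hard otherwise. With lists, only the induced subgraphs of $P_3$ remain tractable~\cite{GPS}. More becomes possible when $k$ is a parameter. Jansen and Scheffler~\cite{JS} showed that \lcol{$k$} is fixed-parameter tractable (\FPT) for $H=P_4$, and Couturier, Golovach, Kratsch, and Paulusma~\cite{CGKP} did the same for $H=P_3+P_1$ and $H=P_2+sP_1$.

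Recently, Rzążewski~\cite{Rz} completed this classification. Both problems are \FPT if $H$ is an induced subgraph of $P_4+sP_1$ for some $s$, and are \textsf{W[1]}-hard or \textsf{paraNP}-hard for all other $H$. The positive side is an algorithm for \lcol{$k$} in $n$-vertex $(P_4+sP_1)$-free graphs with running time $2^{\Oh(k^5)}\cdot n^{\Oh(1)}$, where both hidden constants depend on $s$~\cite[Theorem~1.1]{Rz}. It shrinks the graph to $2^{\Oh(k^2)}$ vertices and then calls an $n^{\Oh(k^3)}$-time algorithm. Rzążewski expects that the second stage can be made faster, but we are not aware of a better bound in the literature.

\paragraph{Our results.}
Our main result brings the fifth power down to the second. Throughout the paper, the constants hidden in the $\Oh(\cdot)$-notation are absolute unless we say that $s$ is fixed.

\begin{theorem}\label{thm:main}
Given $s,k\geq1$ and an $n$-vertex $(P_4+sP_1)$-free graph, one can deterministically solve
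\begin{enumerate}
\item \col{$k$} in time $(2s)^{\Oh(sk^2)}\cdot n^{\Oh(1)}$, and
\item \lcol{$k$} in time $(2sk)^{\Oh(sk^2)}\cdot n^{\Oh(1)}$.
\end{enumerate}
For fixed $s$, these bounds are $2^{\Oh(k^2)}\cdot n^{\Oh(1)}$ and $2^{\Oh(k^2\log k)}\cdot n^{\Oh(1)}$, respectively.
\end{theorem}

In particular, both problems are \FPT in the combined parameter $k+s$.

Since $P_4$-free graphs admit a $2^{\Oh(k)}\cdot n^{\Oh(1)}$-time algorithm~\cite{JS}, one could hope for a single-exponential bound in general. We show that one isolated vertex in $H$ already forces the square. Subexponential algorithms for $3$-\textsc{SAT} have recently been announced~\cite{OpenAI,Claude,MP}, so we do not use the Exponential Time Hypothesis. We assume only the weaker \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH}; see also~\cite{MIT}. It says that for no $\varepsilon>0$ can the satisfiability of CNF formulas of size $m$ be decided in time $2^{\Oh(m^{1-\varepsilon})}$.

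\begin{theorem}\label{thm:lower}
A CNF formula of size $m$ can be turned, in polynomial time, into an equivalent instance of \col{$k$} with $k=\Oh(\sqrt m)$ whose graph is $(P_4+P_1)$-free and has $\Oh(m)$ vertices.
Hence, assuming SH, for no $\varepsilon>0$ can \col{$k$} in $(P_4+P_1)$-free graphs be solved in time $2^{\Oh(k^{2-\varepsilon})}\cdot n^{\Oh(1)}$, or in time $n^{\Oh(k^{2-\varepsilon})}$.
\end{theorem}

By the last statement, lowering the exponent of $n$ in the second stage of~\cite{Rz} could not by itself give a power of $k$ below four. In contrast to Theorem~\ref{thm:lower}, the square disappears when the path is shortened.

\begin{theorem}\label{thm:p3}
Given $s,k\geq1$, \lcol{$k$} in $n$-vertex $(P_3+sP_1)$-free graphs can be solved in time $(2sk)^{\Oh(sk)}\cdot n^{\Oh(1)}$.
\end{theorem}

Define the \emph{exponent} of a problem as the infimum of all $c\geq0$ for which it can be solved in time $2^{\Oh(k^c)}\cdot n^{\Oh(1)}$. We obtain the exponent in every \FPT case of the classification from~\cite{Rz}.

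\begin{theorem}\label{thm:class}
Assume SH, and let $H$ be an induced subgraph of $P_4+sP_1$ for some $s$. The exponent of \col{$k$} (resp., \lcol{$k$}) in $H$-free graphs is
\begin{itemize}
\item $0$ if $H$ is an induced subgraph of $P_4$ or of $P_3+P_1$ (resp., of $P_3$);
\item $2$ if $H$ contains $P_4+P_1$ as an induced subgraph;
\item $1$ otherwise.
\end{itemize}
\end{theorem}

SH does not detect factors $k^{o(1)}$ in the exponent, and we leave open whether the factor $\log k$ in the list version of Theorem~\ref{thm:main} is necessary. Our last result shows what removing it would entail.

\begin{theorem}\label{thm:csp}
A binary constraint satisfaction problem with $m$ constraints and domain size at most $m^m$ can be turned, in time $(2m)^{\Oh(m)}$, into an equivalent instance of \lcol{$k$} with $k=15m$ whose graph is $(P_4+P_1)$-free.
\end{theorem}

Thus a $2^{\Oh(k^2)}\cdot n^{\Oh(1)}$-time algorithm for lists would solve all such problems with domain size $d=m^m$ in time $d^{\Oh(m/\log m)}$. This is the exponent that appears in Marx's work on beating treewidth~\cite{Marx}, and we know of no algorithm that attains it for all constraint graphs.

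\paragraph{Our techniques.}
Suppose that we know $s$ vertices of color $a$; we call them the \emph{anchor} of $a$. All other vertices of color $a$ lie in the common non-neighborhood $W_a$ of the anchor, and this set induces a \emph{cograph}, i.e., a $P_4$-free graph. If all colors have anchors, then the graph is covered by $k$ overlapping cographs. We order the colors and assign each vertex to the first set $W_b$ that contains it. Then we guess how to shrink the lists so that the resulting parts can be colored independently. A direct implementation guesses $\Oh(\log k)$ bits for each pair of colors. We show that, for a random order, a constant number of bits per pair suffices on average.

The anchors are found by branching. If the anchored colors do not suffice to color the remaining vertices, then we compute a minimal obstruction. One of its vertices must get a color without an anchor, and such a step can occur at most $sk$ times. We prove that the obstruction has $k^{\Oh(1)}$ vertices if there are no lists, and $k^{\Oh(k)}$ vertices in general (for fixed $s$). The second bound is the only source of the factor $\log k$.

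For Theorem~\ref{thm:lower}, we place the occurrences of literals in distinct cells of a grid with $\Oh(\sqrt m)$ rows and columns. Rows check clauses, columns check consistency, and each of them owns at most two colors.

\section{Preliminaries}
\paragraph{Graph theory.}
We write $N(v)$ for the neighborhood of a vertex $v$, $G[X]$ for the subgraph induced by $X$, and $\omega(X)$ for the size of a largest clique in $G[X]$. Two disjoint sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is. A \emph{module} of a graph is a vertex set to which every other vertex is complete or anticomplete. Two disjoint modules are complete or anticomplete to each other.

We use the following case of the Sauer--Shelah lemma~\cite{Sauer,Shelah}. Consider a family of subsets of an $f$-element set. If on no two-element set does the family have all four possible traces, then it has at most $f+1$ members.

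For a list function $L$ and a set $K$ of colors, $L|K$ assigns to each $v$ the list $L(v)\cap K$. A \emph{solution} of $(G,L)$ is a proper coloring that respects $L$. A \emph{minimal obstruction} is a no-instance that becomes a yes-instance when any one vertex is deleted.

\paragraph{Cographs.}
The following facts are standard~\cite{CLS}. Every nonempty cograph has a \emph{cotree}, computable in polynomial time. This is a rooted binary tree whose nodes are vertex sets. The root is the whole vertex set and the leaves are singletons. Every other node, and the root unless it is a leaf, is partitioned by its two children, which are either complete (a \emph{join node}) or anticomplete. Each node is a module, each join node induces a connected graph, and any two nodes are nested or disjoint. By $\lca(u,v)$ we denote the smallest node containing $u$ and $v$; if $uv$ is an edge, this is a join node. Cographs are perfect, and their clique number is computable in polynomial time. A connected bipartite cograph is complete bipartite.

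\begin{theorem}[Jansen and Scheffler~\cite{JS}]\label{thm:cographs}
\lcol{$k$} has a $2^{\Oh(k)}\cdot n^{\Oh(1)}$-time algorithm on $n$-vertex cographs.
\end{theorem}

\paragraph{Satisfiability.}
The \emph{size} of a CNF formula is its number of occurrences of literals. Two occurrences are \emph{opposite} if one is $x$ and the other is $\neg x$, for some variable $x$. We call a formula \emph{normal} if every clause has one, two, or three literals on distinct variables, every variable occurs at most three times, and every literal occurs at most twice. Any formula can be made normal in polynomial time, preserving satisfiability and increasing the size by a constant factor. To do so, split the long clauses, and replace each repeated variable by one copy per occurrence, tying the copies by a cycle of implications~\cite{Tovey}.

\section{\textsc{(List) $k$-Coloring} in $(P_4+sP_1)$-free graphs}
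This section contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:p3}.

\paragraph{Anchors and conventions.}
Let $s,k\geq1$ and let $G$ be an $n$-vertex $(P_4+sP_1)$-free graph. Suppose that we are given a set $\Sigma\subseteq[k]$, an independent set $T_a$ of size $s$ for every $a\in\Sigma$, and a set $U\subseteq V(G)$ disjoint from all sets $T_a$. For $a\in\Sigma$ and $v\in U$, define
\[
W_a=\{u\in U\mid N(u)\cap T_a=\emptyset\}\qquad\text{and}\qquad \tau(v)=\{a\in\Sigma\mid v\in W_a\}.
\]
Each $G[W_a]$ is a cograph, since an induced $P_4$ in it would form a $P_4+sP_1$ with $T_a$. We fix a cotree of each nonempty $G[W_a]$. An instance $(G[U],L)$ is \emph{anchored} if $L(v)\subseteq\tau(v)$ for all $v\in U$. Such an instance is always given together with $G$ and the sets $T_a$. It stays anchored when vertices are removed from $U$.

\paragraph{The interaction of two anchors.}
Fix $a,b\in\Sigma$. A subset of $W_a$ is \emph{$b$-split} if it has a vertex in $W_b$ and a vertex outside $W_b$. The proof of the next lemma follows the analysis of mixed vertices in~\cite[Section~3]{Rz}.

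\begin{lemma}\label{lem:split}
Among pairwise disjoint and anticomplete connected subsets of $W_a$, at most $s$ are $b$-split.
\end{lemma}
\begin{proof}
Suppose that $C_0,\ldots,C_s$ are such sets, all $b$-split. By connectivity, each $C_i$ has an edge $u_iv_i$ with $u_i\in W_b$ and $v_i\notin W_b$. Every $v_i$ has a neighbor in $T_b$, and $|T_b|=s$. So we may assume that some $x\in T_b$ is adjacent to both $v_0$ and $v_1$. This vertex is adjacent to no $u_i$. Also $x\notin T_a$, since $x$ has a neighbor in $W_a$.

If $x$ has a neighbor $t\in T_a$, then the path $u_0,v_0,x,t$ and the vertices $u_1,\ldots,u_s$ induce $P_4+sP_1$. Otherwise, the path $u_0,v_0,x,v_1$ and the set $T_a$ do. Both cases are impossible.
\end{proof}

For $u\in W_a$, using the cotree of $G[W_a]$, define
\[
B_{a,b}(u)=\{v\in N(u)\cap W_a\mid \lca(u,v)\text{ is $b$-split}\}.
\]
We write $B(u)$ when $a$ and $b$ are understood. Note that $v\in B(u)$ if and only if $u\in B(v)$.

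\begin{lemma}\label{lem:B}
Let $u,v\in W_a$ be distinct.
\begin{enumerate}[(a)]
\item If $uv$ is an edge and $\{u,v\}$ is $b$-split, then $v\in B(u)$.
\item If $uv$ is an edge and $v\notin B(u)$, then $B(u)=B(v)$.
\item If $uv$ is not an edge, then every $y\in B(v)\setminus B(u)$ is nonadjacent to $u$. If moreover $B(u)\subseteq B(v)$, then $y$ is complete to $B(u)$.
\item Every independent set $I\subseteq W_a$ can be divided into $s$ possibly empty parts so that, within each part, the sets $B(\cdot)$ form a chain under inclusion.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (a) holds because $\lca(u,v)$ contains $u$ and $v$.

In (b), the node $X=\lca(u,v)$ is not $b$-split, and neither is any of its subsets. Hence every $w\in B(u)$ lies outside $X$. As $X$ is a node, $w$ is adjacent to $v$ and $\lca(v,w)=\lca(u,w)$. So $B(u)\subseteq B(v)$, and the other inclusion is symmetric.

In (c), if $y$ were adjacent to $u$, then (b) would give $v\in B(y)=B(u)\subseteq N(u)$, which is false. Now let $B(u)\subseteq B(v)$ and $z\in B(u)$. Then $z$ is adjacent to $y$, since otherwise $u,z,v,y$ is an induced $P_4$ in $G[W_a]$.

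For (d), a vertex with $B(u)=\emptyset$ can go into any part. For every other $u\in I$, let $X_u$ be the smallest $b$-split join node containing $u$. The inclusion-minimal sets among the $X_u$ are disjoint modules. They are pairwise anticomplete, as each contains a vertex of $I$. By Lemma~\ref{lem:split}, there are at most $s$ of them. Assign each $u$ to a minimal set contained in $X_u$; this defines the parts.

If $u$ and $v$ are assigned to the same set, then $X_u$ and $X_v$ intersect, so say $X_u\subseteq X_v$. Let $w\in B(v)$. Then $X=\lca(v,w)$ is a $b$-split join node containing $v$, so $u\in X_v\subseteq X$. The nonadjacent vertices $u,v$ lie in one child of $X$, and $w$ lies in the other. Thus $w\in B(u)$, and so $B(v)\subseteq B(u)$.
\end{proof}

It follows that few of the sets $B(u)$ have small clique number, even after arbitrary vertices are discarded.

\begin{lemma}\label{lem:count}
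Let $D\subseteq W_a$ and let $j\geq1$ be an integer. There are at most $sj^2$ distinct sets of the form $B(u)\setminus D$ with $u\in W_a\setminus D$ and $\omega(B(u)\setminus D)<j$.
\end{lemma}
\begin{proof}
Let $Q\subseteq W_a\setminus D$ contain one vertex $u$ for each such set. If $u,v\in Q$ are adjacent, then $v\in B(u)\setminus D$ by Lemma~\ref{lem:B}(b). Hence $\omega(Q)\leq j$.

Let $u_0,\ldots,u_r\in Q$ be pairwise nonadjacent, with $B(u_0)\subsetneq\cdots\subsetneq B(u_r)$. By the choice of $Q$, for each $i\in[r]$ there is $y_i\in B(u_i)\setminus(B(u_{i-1})\cup D)$. By Lemma~\ref{lem:B}(c), the vertices $y_1,\ldots,y_r$ form a clique in $B(u_r)\setminus D$, so $r+1\leq j$. By Lemma~\ref{lem:B}(d), every independent subset of $Q$ therefore has at most $sj$ vertices. Since $G[Q]$ is perfect, it is $j$-colorable, and $|Q|\leq sj^2$.
\end{proof}

\paragraph{Solving anchored instances.}
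We can now prove the central lemma. It allows arbitrary anchored lists.

\begin{lemma}\label{lem:solve}
An anchored instance $(G[U],L)$ can be solved in time $(2s)^{\Oh(sk^2)}\cdot n^{\Oh(1)}$.
\end{lemma}
\begin{proof}
We may assume that all lists, and hence all sets $\tau(v)$, are nonempty.

Consider the following process, which builds sets $D_a\subseteq W_a$ for $a\in\Sigma$. Initially they are empty. There is one step for each triple $(a,b,i)\in\Sigma\times\Sigma\times[s]$, and the steps come in a fixed order. In step $(a,b,i)$ we choose a set $\Delta$ and add it to $D_a$. The set $\Delta$ must be empty or equal to $B_{a,b}(u)\setminus D_a$ for some $u\in W_a\setminus D_a$. The \emph{price} of the step is $1+\omega(\Delta)$. A \emph{script} is the sequence of all chosen sets, and its price is the product of the prices of its steps. A script is \emph{cheap} if its price is at most $21^{sk^2}$.

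\begin{claim}\label{clm:few}
There are $(2s)^{\Oh(sk^2)}$ cheap scripts, and they can be listed in time $(2s)^{\Oh(sk^2)}\cdot n^{\Oh(1)}$.
\end{claim}
\begin{claimproof}
In any step, only the empty set has price $1$. By Lemma~\ref{lem:count}, at most $sj^2$ choices have price $j$. So, whatever happened earlier, the sum of $\mathrm{price}^{-4}$ over the choices in one step is at most $1+s\sum_{j\geq2}j^{-2}\leq2s$. There are at most $sk^2$ steps, so the sum of $\mathrm{price}^{-4}$ over all scripts is at most $(2s)^{sk^2}$. Hence at most $(21^4\cdot 2s)^{sk^2}$ scripts are cheap.

We list them by depth-first search, abandoning a prefix when its price exceeds the threshold. Every prefix that is not abandoned extends to a cheap script by empty sets. The choices in a step and their prices are computable in polynomial time.
\end{claimproof}

The algorithm tries every cheap script and every linear order of $\Sigma$. For $v\in U$, let $\ell(v)$ be the first element of $\tau(v)$ in this order, and let $R_b=\{v\in U\mid\ell(v)=b\}$. The sets $R_b$ partition $U$, and they induce cographs because $R_b\subseteq W_b$. Using the sets $D_a$ at the end of the script, define
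\begin{equation}\label{eq:lists}
L^*(v)=\{a\in L(v)\mid v\notin D_a\text{ and }B_{a,\ell(v)}(v)\subseteq D_a\}.
\end{equation}
We solve each instance $(G[R_b],L^*)$ by Theorem~\ref{thm:cographs}. We accept if, for some script and order, all of them are yes-instances. There are at most $k!$ orders, so Claim~\ref{clm:few} gives the required running time.

\begin{claim}
If the algorithm accepts, then $(G[U],L)$ is a yes-instance.
\end{claim}
\begin{claimproof}
It suffices to show that $L^*(u)\cap L^*(v)=\emptyset$ for every edge $uv$ with $\ell(u)\neq\ell(v)$. Say that $b=\ell(u)$ precedes $\ell(v)$. Then $u\in W_b$ and $v\notin W_b$. If $a\in L^*(u)\cap L^*(v)$, then $u,v\in W_a$, and Lemma~\ref{lem:B}(a) gives $v\in B_{a,b}(u)\subseteq D_a$. This contradicts $a\in L^*(v)$.
\end{claimproof}

For the converse, let $\phi$ be a solution of $(G[U],L)$, and put $I_a=\phi^{-1}(a)\subseteq W_a$. For all $a,b\in\Sigma$, fix a division of $I_a$ into parts $I_{a,b,1},\ldots,I_{a,b,s}$ as in Lemma~\ref{lem:B}(d).

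With every order of $\Sigma$ we associate the following script. In step $(a,b,i)$, if $I_{a,b,i}\cap R_b=\emptyset$, then we take $\Delta=\emptyset$. Otherwise we \emph{pick} a vertex $u\in I_{a,b,i}\cap R_b$ whose set $B_{a,b}(u)$ is largest, and take $\Delta=B_{a,b}(u)\setminus D_a$. Only neighbors of vertices of $I_a$ ever enter $D_a$. So $D_a\cap I_a=\emptyset$ throughout, and in particular the choices are legal. By the chain property, at the end $B_{a,\ell(v)}(v)\subseteq D_a$ for every $v\in I_a$. Thus $\phi$ respects the lists~\eqref{eq:lists}. It remains to find an order whose script is cheap.

Call a vertex $p\in W_a$ \emph{$a$-tame} if all its neighbors in $I_a$ belong to $W_{\phi(p)}$, and \emph{$a$-wild} otherwise. For $X\subseteq W_a$, let $\Gamma_a(X)$ be the set of colors that $\phi$ uses on the $a$-tame vertices of $X$. For a step $(a,b,i)$ that picks $u$, let $\gamma=|\Gamma_a(B_{a,b}(u))|$, and let $\beta$ be the number of colors used on the $a$-wild vertices of $\Delta$. If the step picks no vertex, let $\gamma=\beta=0$. As $\phi$ is proper, $\omega(\Delta)\leq\gamma+\beta$, and hence
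\begin{equation}\label{eq:price}
\ln(1+\omega(\Delta))\leq\ln(1+\gamma)+\beta.
\end{equation}

\begin{claim}\label{clm:wild}
For every order, the sum of $\beta$ over all steps is at most $sk^2$.
\end{claim}
\begin{claimproof}
Vertices of $I_a$ are $a$-tame. So fix distinct $a,c\in\Sigma$. We show that at most $s$ of the steps $(a,\cdot,\cdot)$ have an $a$-wild vertex of color $c$ in $\Delta$.

The set $I_a\cup(I_c\cap W_a)$ induces a bipartite cograph, so its components are complete bipartite. Suppose that step $(a,b,i)$ picks $u$ and that $p\in\Delta\cap I_c$ is $a$-wild. Let $C$ be the component containing $p$. It is $c$-split, since $p\in W_c$ and $p$ has a neighbor in $I_a\setminus W_c$.

As $u\in I_a$ is adjacent to $p$, it is adjacent to every $p'\in C\cap I_c$. If $p'\notin B_{a,b}(u)$, then Lemma~\ref{lem:B}(b) gives $p\in B_{a,b}(u)=B_{a,b}(p')\subseteq N(p')$, although $p$ and $p'$ have the same color. Hence $C\cap I_c\subseteq B_{a,b}(u)$. After this step, all of $C\cap I_c$ lies in $D_a$, so $C$ cannot arise in a later step. By Lemma~\ref{lem:split}, at most $s$ components are $c$-split.
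\end{claimproof}

\begin{claim}\label{clm:tame}
If the order is uniformly random, then $\mathbb{E}[\ln(1+\gamma)]<2$ for every step.
\end{claim}
\begin{claimproof}
Fix a step $(a,b,i)$ and an integer $t\geq1$. We show that $\Pr[\gamma\geq t]\leq1/t$. The sets $\Gamma_a(B_{a,b}(u))$ for $u\in I_{a,b,i}$ form a chain, and this chain does not depend on the order. If all its members have fewer than $t$ elements, the probability is zero. Otherwise, let $\Gamma$ be its smallest member with at least $t$ elements.

Suppose that $\gamma\geq t$, and let $u$ be the picked vertex. Every $c\in\Gamma$ is the color of an $a$-tame neighbor of $u$, so $u\in W_c$. Thus $\Gamma\subseteq\tau(u)$. Since $\ell(u)=b$, the color $b$ comes first in the fixed set $\Gamma\cup\{b\}$. This has probability at most $1/t$. Consequently,
\[
\mathbb{E}[\ln(1+\gamma)]=\sum_{t\geq1}\Pr[\gamma\geq t]\cdot\ln\frac{t+1}{t}\leq\sum_{t\geq1}\frac1{t^2}<2,
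\]
as claimed.
\end{claimproof}

By~\eqref{eq:price} and Claims~\ref{clm:wild} and~\ref{clm:tame}, the expected logarithm of the price of the script is at most $3sk^2$. As $e^3<21$, some order has a cheap script, and the algorithm accepts.
\end{proof}

\paragraph{A partition into few modules.}
Our next goal is to bound the size of anchored minimal obstructions. We first count neighborhoods on a given set. The case of a nonadjacent pair in the following proof also appears in~\cite[Section~3]{Rz}.

\begin{lemma}\label{lem:traces}
Let $X$ be an independent set in $G$, and let $F\subseteq V(G)$ have at most $f$ vertices, where $f\geq2$. There are at most $sf^2$ distinct sets $N(x)\cap F$ with $x\in X$.
\end{lemma}
\begin{proof}
Call a pair $\{y,z\}\subseteq F$ \emph{crossing} if there are $x_y,x_z,x_{yz}\in X$ whose neighborhoods in $\{y,z\}$ are $\{y\}$, $\{z\}$, and $\{y,z\}$, respectively. In this case $y,z\notin X$. If $yz$ is an edge, then $x_y,y,z,x_z$ is an induced $P_4$. If not, then $x_y,y,x_{yz},z$ is one. Either way, at most $s-1$ vertices of $X$ are adjacent to neither $y$ nor $z$.

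Remove these vertices from $X$ for all crossing pairs; at most $(s-1)f^2$ vertices are removed. The neighborhoods of the remaining ones do not have all four traces on any pair. By the Sauer--Shelah lemma, they have at most $f+1\leq f^2$ traces on $F$.
\end{proof}

Say that $u,v\in U$ are \emph{similar} if $\tau(u)=\tau(v)$ and $B_{a,b}(u)=B_{a,b}(v)$ for all $a\in\tau(u)$ and $b\in\Sigma$. For a similarity class $Y$, we write $\tau(Y)$ for the common value of $\tau$ on $Y$. Set
\[
M=4s^5k^{13}.
\]

\begin{lemma}\label{lem:classes}
Every similarity class $Y$ is a module of $G[W_a]$ for each $a\in\tau(Y)$. If $G$ is $k$-colorable, then there are at most $M$ similarity classes.
\end{lemma}
\begin{proof}
Let $u,v\in Y$, and let $w\in W_a\setminus Y$ be adjacent to $u$. We claim that $w\in B_{a',b}(u)$ for some $a'\in\tau(Y)$ and $b\in\Sigma$. If $\tau(w)\neq\tau(u)$, take $a'=a$, take $b$ in the symmetric difference, and use Lemma~\ref{lem:B}(a). Otherwise $B_{a',b}(w)\neq B_{a',b}(u)$ for some $a'\in\tau(Y)$ and $b\in\Sigma$, and Lemma~\ref{lem:B}(b) applies. So $w\in B_{a',b}(u)=B_{a',b}(v)\subseteq N(v)$, which proves that $Y$ is a module.

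Now let $G$ be $k$-colorable. Then $\omega(B_{a,b}(u))<k$ for all $a,b,u$. By Lemma~\ref{lem:count} with $D=\emptyset$, for each pair $a,b$ there are at most $sk^2$ distinct sets $B_{a,b}(u)$. For each ordered pair $B,B'$ of them with $B\not\subseteq B'$, mark one vertex of $B\setminus B'$. Let $F$ consist of the vertices marked for all pairs $a,b$, together with all sets $T_a$. Then $|F|\leq s^2k^6+sk\leq2s^2k^6$.

Let $u,v\in U$ be nonadjacent, with $N(u)\cap F=N(v)\cap F$. Then $\tau(u)=\tau(v)$. If $B_{a,b}(v)\not\subseteq B_{a,b}(u)$ for some $a\in\tau(u)$ and $b\in\Sigma$, then the corresponding marked vertex is adjacent to $v$ but, by Lemma~\ref{lem:B}(c), not to $u$. This is impossible, so by symmetry $u$ and $v$ are similar. By Lemma~\ref{lem:traces}, an independent subset of $U$ thus meets at most $4s^5k^{12}$ classes. Finally, $U$ is a union of $k$ independent sets.
\end{proof}

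\paragraph{The size of anchored obstructions.}
Jansen and Kratsch~\cite{JK} showed that a minimal obstruction to \lcol{$k$} in cographs has at most $2^{k^2}$ vertices. We need a smaller bound, and get it from a similar recursion that tracks the number of available colors.

\begin{lemma}\label{lem:cograph-obs}
Let $(J,L)$ be a minimal obstruction, where $J$ is a cograph and all lists are contained in a set $K$ of size $j$. Then $J$ has at most $3^jj!$ vertices.
\end{lemma}
\begin{proof}
We use induction on $j$. If $J$ has one vertex, as happens for $j=0$, we are done. Otherwise $J$ is connected by minimality, so $V(J)$ splits into nonempty sets $Y_1,Y_2$ that are complete to each other. For each $i\in\{1,2\}$ and $K'\subsetneq K$ such that $(J[Y_i],L|K')$ is a no-instance, choose a minimal obstruction contained in it. Let $Z$ be the union of their vertex sets. Because of $K'=\emptyset$, the set $Z$ meets both $Y_1$ and $Y_2$.

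Suppose that $(J[Z],L)$ has a solution $\psi$. The sets $K_i=\psi(Z\cap Y_i)$ are nonempty and disjoint, so they are proper subsets of $K$. Each $(J[Y_i],L|K_i)$ is a yes-instance, since otherwise $\psi$ would solve the obstruction chosen for it. Combining two solutions solves $(J,L)$, a contradiction. So $Z=V(J)$ by minimality, and induction gives
\[
|Z|\leq2\sum_{r=1}^{j}\binom jr3^{j-r}(j-r)!\leq 2(e^{1/3}-1)\cdot3^jj!<3^jj!.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:obs}
Let $G$ be $k$-colorable, and let $(G[U],L)$ be an anchored minimal obstruction. Then
\begin{enumerate}[(a)]
\item $|U|\leq M\cdot6^kk!$;
\item $|U|\leq Mk$ if $L(v)=\tau(v)$ for all $v\in U$;
\item $|U|\leq Mk$ if $G$ is $(P_3+sP_1)$-free.
\end{enumerate}
\end{lemma}
\begin{proof}
If some list is empty, then $|U|=1$. Otherwise every similarity class lies in some $W_a$ and induces a cograph. By Lemma~\ref{lem:classes}, it suffices to bound the size of each class.

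Call a subset $Y'$ of a class $Y$ a \emph{core} if, for all $K\subseteq[k]$, the instance $(G[Y],L|K)$ has a solution whenever $(G[Y'],L|K)$ has one. We claim that the only core of $Y$ is $Y$ itself. Suppose that $Y'\subsetneq Y$ is a core. By minimality, there is a solution $\psi$ on $(U\setminus Y)\cup Y'$. Since $Y'$ is a core, we can recolor all of $Y$ properly from its lists, using only colors in $\psi(Y')$. Suppose that adjacent vertices $y\in Y$ and $w\in U\setminus Y$ now share a color $a$. Then $a\in\tau(Y)$ and $w\in W_a$, so $w$ is complete to $Y$ by Lemma~\ref{lem:classes}. But $\psi$ uses $a$ both on $w$ and on $Y'$, which is impossible. So we have solved $(G[U],L)$, a contradiction.

For (a), take a minimal obstruction inside each no-instance $(G[Y],L|K)$ with $K\subseteq[k]$. The union of their vertex sets is a core, so $|Y|\leq2^k\cdot3^kk!$ by Lemma~\ref{lem:cograph-obs}. For (b), all vertices of $Y$ have the same list and $G[Y]$ is perfect. Hence a largest clique of $G[Y]$ is a core, and $|Y|\leq k$.

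For (c), each $G[W_a]$ is $P_3$-free, i.e., a disjoint union of cliques. We show that every class $Y$ is a clique, and so has at most $k$ vertices. By minimality, the edges whose ends have intersecting lists form a connected graph on $U$. If $Y=U$, then $Y$ is a connected subset of some $W_a$, and thus a clique. Otherwise there is an edge $yw$ with $y\in Y$, $w\in U\setminus Y$, and some $a\in L(y)\cap L(w)$. As before, $w$ is complete to $Y$. So $Y\cup\{w\}$ is a connected subset of $W_a$, and again a clique.
\end{proof}

\paragraph{Finding the anchors.}
It remains to combine Lemmas~\ref{lem:solve} and~\ref{lem:obs}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(G,L)$ be the input; for \col{$k$}, all lists are $[k]$. Put $q=Mk$ for \col{$k$}, and $q=M\cdot6^kk!$ for \lcol{$k$}.

We describe a recursive procedure. Its argument is a tuple $(T_1,\ldots,T_k)$ of disjoint independent sets of size at most $s$, such that $a\in L(v)$ for all $v\in T_a$. In the first call all sets are empty. Let
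\[
\Sigma=\{a\in[k]\mid |T_a|=s\},\qquad U=V(G)\setminus(T_1\cup\cdots\cup T_k),\qquad L'(v)=L(v)\cap\tau(v).
\]
The instance $(G[U],L')$ is anchored. The procedure works as follows.
\begin{enumerate}
\item Solve $(G[U],L')$ by Lemma~\ref{lem:solve}. If it is a yes-instance, accept the input.
\item Otherwise, find $Z\subseteq U$ such that $(G[Z],L')$ is a minimal obstruction. To do so, try to delete the vertices one at a time, using at most $n$ further calls to Lemma~\ref{lem:solve}. If $|Z|>q$, reject the input.
\item For every $z\in Z$ and every $a\in L(z)\setminus\Sigma$ such that $z$ has no neighbor in $T_a$, recurse with $z$ added to $T_a$.
\end{enumerate}
If no call accepts, we reject.

Acceptance is correct, because a solution of $(G[U],L')$ extends to one of $(G,L)$ by giving each $T_a$ the color $a$. Conversely, let $\phi$ be a solution of $(G,L)$. Then $G$ is $k$-colorable, so step~2 never rejects, by Lemma~\ref{lem:obs}(a) or~(b). Call a tuple \emph{correct} if $T_a\subseteq\phi^{-1}(a)$ for all $a$. The first tuple is correct. Consider a call with a correct tuple that does not accept. If $z\in Z$ and $\phi(z)\in\Sigma$, then $\phi(z)\in L'(z)$. As $(G[Z],L')$ has no solution, some $z\in Z$ satisfies $\phi(z)\notin\Sigma$. So one of the recursive calls again has a correct tuple. The depth of the recursion is at most $sk$, and hence some call accepts.

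There are at most $(sk+1)(kq)^{sk}$ calls, and each takes time $(2s)^{\Oh(sk^2)}\cdot n^{\Oh(1)}$. For \col{$k$}, the number of calls is $(2sk)^{\Oh(sk)}$, which is at most $(2s)^{\Oh(sk^2)}$. For \lcol{$k$}, it is $(2sk)^{\Oh(sk^2)}$. Both bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p3}]
We run the same procedure with $q=Mk$, as Lemma~\ref{lem:obs}(c) allows. It makes $(2sk)^{\Oh(sk)}$ calls. In place of Lemma~\ref{lem:solve}, we use bipartite matching, an idea of Chudnovsky, Hajebi, and Spirkl~\cite{CHS}. Form a bipartite graph with $U$ on one side. On the other side put all pairs $(a,C)$, where $a\in\Sigma$ and $C$ is a component of $G[W_a]$. Join $v$ to $(a,C)$ if $v\in C$ and $a\in L'(v)$. Since each $C$ is a clique, the solutions of $(G[U],L')$ correspond to the matchings that cover $U$. So every call takes polynomial time.
\end{proof}

\section{Hardness of \textsc{$k$-Coloring} in $(P_4+P_1)$-free graphs}
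Here we prove Theorem~\ref{thm:lower} and deduce Theorem~\ref{thm:class}. Throughout, $\Phi$ is a normal formula of size $m$.

\paragraph{The grid construction.}
A \emph{layout} of $\Phi$ assigns each clause to a \emph{row} and each variable to a \emph{column}. An occurrence belongs to the row of its clause and to the column of its variable. We require that all clauses in a row have the same length, and that no two occurrences share both a row and a column. Empty rows and columns are discarded.

Given a layout, we define a graph $G$. Its vertices are the $m$ occurrences and a set $Q$ of \emph{guards}. Each column has one guard, and each row with clauses of length $r$ has $r-1$ guards. A guard belongs to its own row or column and to no other. We view rows and columns as vertex sets and call them \emph{lines}. Two distinct lines share at most one vertex. The edges are as follows.
\begin{itemize}
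\item Two vertices with no common line are adjacent.
\item Two vertices of a row are adjacent exactly when they are both guards or are occurrences in the same clause.
\item Two vertices of a column are adjacent exactly when they are opposite occurrences.
\end{itemize}
Let $k=|Q|$.

\begin{lemma}\label{lem:grid}
The graph $G$ is $(P_4+P_1)$-free, and each of its independent sets lies in one line. It is $k$-colorable if and only if $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
A row induces a disjoint union of cliques, and a column induces a disjoint union of stars and isolated vertices. So each line induces a cograph. The non-neighbors of a guard lie in its line. The non-neighbors of an occurrence $v$ lie in its row $R$ or in its column $C$. Moreover, $R\setminus\{v\}$ is complete to $C\setminus\{v\}$, since no line meets both sets. Hence the non-neighbors of any vertex induce a cograph, and $G$ is $(P_4+P_1)$-free. The same description shows that every independent set lies in a line.

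The set $Q$ is a clique of size $k$. So in a $k$-coloring, each occurrence has the color of a guard of its row or of its column. A clause of length $r$ is a clique, and its row has only $r-1$ guards. Thus one of its occurrences has the color of its column guard. No two such occurrences are opposite. Making all of them true satisfies $\Phi$.

Conversely, take a satisfying assignment and give the guards distinct colors. In each clause, give one true occurrence the color of its column guard, and give the other occurrences the distinct colors of the guards of the row. This coloring is proper.
\end{proof}

\paragraph{Packing the formula.}
A small layout can be found greedily. This is a form of harmonious coloring, which was used for a lower bound with a quadratic exponent by Agrawal, Lokshtanov, Saurabh, and Zehavi~\cite{ALSZ}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that the formula is normal. Let $h=\lceil\sqrt m\rceil$. Assign the variables to columns one by one, so that each column gets at most $h$ variables and variables with a common clause get different columns. At any moment at most $h$ columns are full, and a variable shares a clause with at most six others. So $h+7$ columns suffice.

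Each column has at most $3h$ occurrences. Hence a clause meets a common column with fewer than $9h$ other clauses. For each of the three lengths, we can thus greedily distribute the clauses of that length among $9h$ rows, so that clauses in one row meet no common column. This is a layout, and
\[
k\leq(h+7)+9h\cdot(0+1+2)=28h+7.
\]
The graph has $m+k$ vertices, so Lemma~\ref{lem:grid} proves the first statement. For $0<\varepsilon<1$, either running time in the second statement would decide satisfiability in time $2^{\Oh(m^{1-\varepsilon/2}\log m)}$, contrary to SH.
\end{proof}

\paragraph{The classification.}
The \textsf{NP}-hardness of the two problems in the next lemma is known~\cite{KKTW,GPS}. We include reductions because we need $k$ to be linear in $m$.

\begin{lemma}\label{lem:linear}
Assuming SH, the following problems have exponent at least $1$: \col{$k$} in graphs that are both $4P_1$-free and $(P_2+2P_1)$-free, and \lcol{$k$} in graphs that are both $3P_1$-free and $(P_2+P_1)$-free.
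\end{lemma}
\begin{proof}
For the first problem, use the layout in which each clause has its own row and each variable has its own column. Then $k\leq2m$. Each of $4P_1$ and $P_2+2P_1$ is a union of two independent triples with two common vertices. By Lemma~\ref{lem:grid}, an induced copy would lie in one line. But now a row is a union of two cliques, and a column induces an induced subgraph of $P_3+P_1$. Neither contains such a copy.

For the second problem, the colors are the $m$ occurrences. Take a vertex for each clause, whose list consists of the occurrences in that clause. Take also a vertex with list $\{p,p'\}$ for each pair $p,p'$ of opposite occurrences. Join all vertices, except for two pairs that come from the same variable. A variable gives at most two pairs, so each vertex has at most one non-neighbor. This excludes $3P_1$ and $P_2+P_1$. In any solution, the colors of the clause vertices include no opposite pair, so $\Phi$ is satisfiable. Conversely, given a satisfying assignment, color each clause with a true occurrence and each pair with its false occurrence.
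\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
In the first case the problems are polynomial-time solvable~\cite{KKTW,GPS}. The second case follows from Theorems~\ref{thm:main} and~\ref{thm:lower}. In the third case, $H$ is $P_4$ or has the form $rP_1$, $P_2+rP_1$, or $P_3+rP_1$. So the exponent is at most $1$ by Theorems~\ref{thm:cographs} and~\ref{thm:p3}. Such a graph $H$ contains an induced $4P_1$ or $P_2+2P_1$, unless it is an induced subgraph of $P_4$ or $P_3+P_1$. It contains an induced $3P_1$ or $P_2+P_1$, unless it is an induced subgraph of $P_3$. Hence Lemma~\ref{lem:linear} gives the matching lower bounds.
\end{proof}

\section{\textsc{List $k$-Coloring} and binary constraint satisfaction}
We finish with the proof of Theorem~\ref{thm:csp}. A constraint is a triple $e=(x_1,x_2,R)$, which requires the pair of values of the variables $x_1,x_2$ to belong to the relation $R$. We may assume that every variable occurs in some constraint. Let $A$ be the set of sequences of $m$ distinct elements of $[2m]$, so that $m^m\leq|A|\leq(2m)^m$. After adding values that occur in no relation, we may assume that the domain is $A$.

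\paragraph{Selector gadget.}
A selector uses two \emph{palettes} $\Pi$ and $\Pi'$, which are disjoint copies of $[2m]$. A \emph{word} is a sequence of at most $2m$ distinct colors, with the entries in positions up to $m$ from $\Pi$ and the later ones from $\Pi'$. We identify words of length $m$ with elements of $A$, and words of length $2m$ with elements of $A^2$.

For every word $\rho$ of length less than $2m$, the selector has an \emph{inner} vertex $g_\rho$. Its list is $\Pi$ if $|\rho|<m$, and $\Pi'$ otherwise. The selector may also have any number of \emph{ports}. Each port has a word of length $m$ or $2m$ and a \emph{link color} outside the palettes. Its list consists of the colors of its word and its link color. Every vertex, inner or port, is joined to each $g_\rho$ for which $\rho$ is a proper prefix of its word. There are no other edges. So a selector is the ancestor--descendant graph of a rooted tree, and hence a cograph.

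Given a word $\sigma$ of length $2m$, we call a port \emph{$\sigma$-active} if its word is a prefix of $\sigma$.

\begin{lemma}\label{lem:selector}
For every solution of a selector, there is a word $\sigma$ of length $2m$ such that all $\sigma$-active ports have their link colors. For every word $\sigma$ of length $2m$, there is a solution in which exactly the $\sigma$-active ports have their link colors.
\end{lemma}
\begin{proof}
Given a solution, for $i=0,\ldots,2m-1$ let $\sigma_{i+1}$ be the color of $g_{\sigma_1\ldots\sigma_i}$. These vertices form a clique, so $\sigma$ is a word. A $\sigma$-active port sees every color of its word on a neighbor, so it has its link color.

Conversely, given $\sigma$, color each $g_{\sigma_1\ldots\sigma_i}$ with $\sigma_{i+1}$, and give the $\sigma$-active ports their link colors. The word of any other vertex begins with $\sigma_1\ldots\sigma_i\,c$ for some $i$ and some $c\notin\{\sigma_1,\ldots,\sigma_{i+1}\}$. Call $c$ the \emph{reserve} of that vertex. Color the remaining inner vertices from the root downwards, each time avoiding the reserve and the colors of the ancestors. This excludes at most $m$ of the $2m$ colors in the list. Finally, color each remaining port with its reserve $c$. Each of its neighbors either has a color in $\{\sigma_1,\ldots,\sigma_{i+1}\}$ or has the reserve $c$ as well, so none of them has color $c$.
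\end{proof}

\paragraph{Linking the selectors.}
We now connect the gadgets through a matching of non-edges.

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
The graph has three parts, numbered $0,1,2$. Each part is a disjoint union of selectors that share two palettes, and different parts have disjoint palettes. Part~$0$ has a selector $S_x$ for each variable $x$. For $i\in\{1,2\}$, part $i$ has a selector $S_{e,i}$ for each constraint $e$.

For each constraint $e=(x_1,x_2,R)$, we introduce three link colors $z_{e,0},z_{e,1},z_{e,2}$ and the following ports.
\begin{itemize}
\item For $i\in\{1,2\}$ and $\alpha\in A$, each of $S_{x_i}$ and $S_{e,i}$ gets a port with word $\alpha$ and link color $z_{e,i}$. These two ports are \emph{mates}.
\item For $(\alpha,\beta)\in A^2$, each of $S_{e,1}$ and $S_{e,2}$ gets a port with word $(\alpha,\beta)$ and link color $z_{e,0}$. The port $(\alpha,\beta)$ of $S_{e,1}$ and the port $(\beta,\alpha)$ of $S_{e,2}$ are mates if $(\alpha,\beta)\in R$.
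\end{itemize}
Two vertices from different parts are adjacent unless they are mates. We use $12m+3m$ colors, and the construction takes time $(2m)^{\Oh(m)}$.

Every vertex $v$ has at most one mate. The non-neighbors of $v$ in its own part induce a cograph, and the mate of $v$, if there is one, is complete to them. So the non-neighbors of $v$ induce a cograph, and the graph is $(P_4+P_1)$-free.

Suppose that the list instance has a solution. For each selector, take a word from the first statement of Lemma~\ref{lem:selector}, and let $\alpha_x$ be the first half of the word of $S_x$. Each link color belongs to exactly two active ports. They lie in different parts and have the same color, so they are mates. For $z_{e,1}$ and $z_{e,2}$, this says that the word of $S_{e,i}$ begins with $\alpha_{x_i}$. For $z_{e,0}$, it then says that $(\alpha_{x_1},\alpha_{x_2})\in R$. So all constraints are satisfied.

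Conversely, let $(\alpha_x)_x$ satisfy all constraints. Apply the second statement of Lemma~\ref{lem:selector} to $S_x$ with the word $(\alpha_x,\alpha_x)$, to $S_{e,1}$ with $(\alpha_{x_1},\alpha_{x_2})$, and to $S_{e,2}$ with $(\alpha_{x_2},\alpha_{x_1})$. Each palette is used in only one part, and each link color is used only on one pair of mates. Hence the resulting coloring is a solution.
\end{proof}

\end{document}
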